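\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Realizable Internet topologies: joint limits on connectivity, correlations, and clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which combinations of degree distribution, nearest neighbors average degree, and clustering spectrum can occur in a simple graph. For arbitrary logarithmically binned data we give an explicit test that is necessary and sufficient up to polylogarithmic factors, together with a linear-time generator. For power laws we find all the allowed exponents and the largest degree they permit, up to a constant factor. This cut-off is attained with an exactly prescribed degree sequence. The exponents measured for the Internet at the autonomous system level satisfy the known inequality between clustering and correlations. We show that they can nevertheless hold over the whole degree range of a graph with $N$ nodes only if its largest degree is $O(N^{1/2.55})$, far below the natural cut-off $N^{1/1.1}$.
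\end{abstract}

\section{Introduction}

A topology generator receives a list of measured metrics and must return a graph that displays them, often at a size different from that of the measured map. For the Internet, the first metric on this list is the power-law degree distribution $p_k\sim k^{-\gamma}$ \cite{faloutsos}. V\'azquez, Pastor-Satorras, and Vespignani \cite{vpv} argued that two signatures of hierarchy must be added: the nearest neighbors average degree, decaying as $k^{-\nu}$, and the clustering coefficient, decaying as $k^{-\alpha}$. At the autonomous system (AS) level they measured $\gamma\simeq2.1$, $\nu\simeq0.55$, and $\alpha\simeq0.75$, and they attributed the degree cut-off to the finite size of the network. At the router level they found both functions almost flat.

These three metrics cannot be chosen freely. The absence of multiple edges imposes a structural cut-off that depends on the degree correlations \cite{cutoffs,weber}, and the correlations in turn limit the clustering \cite{soffer}. The closest work to ours is that of Serrano and Bogu\~n\'a \cite{sb05,sb06}. They bounded the number of triangles on an edge by the degrees of its ends, and obtained by a scaling argument
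\begin{equation}
\alpha\ge\gamma+\nu-2. \label{eq:sb}
\end{equation}
They noted that the AS exponents obey this inequality, and also that their bound on the clustering need not be the best possible.

Less is known about sufficient conditions. Realizable joint degree matrices are completely characterized \cite{agm,stanton}, but exact realization becomes NP-hard when the number of triangles is also prescribed \cite{tillman}. The generators of Refs.~\cite{dk,pusch,gjoka} target correlations and clustering together, with no guarantee of reaching the target. Rigorous results on the two spectra are available for particular ensembles, such as the configuration and hyperbolic models \cite{stegehuis,triadic,hyperbolic}, in which $\nu$ and $\alpha$ are not free parameters.

In this paper we give conditions that are both necessary and sufficient. Theorem~\ref{th:general} treats metrics of arbitrary shape, with no restriction on the size of the hubs. Theorem~\ref{th:sf} treats power laws with constant-factor precision. It shows that clustering imposes a cut-off of its own, whose exponent can jump at $\alpha=3-\gamma$. We then apply these results to the exponents of Ref.~\cite{vpv}. They turn out to be incompatible with the natural cut-off in any growing sequence of simple graphs, whatever the model that produces it.

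\section{Maps and profiles}

A map is a simple undirected graph with $N$ nodes, none of them isolated. Node $i$ has degree $d_i$ and clustering coefficient $c(i)$, equal to the fraction of pairs of its neighbors that are adjacent. We set $c(i)=0$ if $d_i=1$.

We use logarithmic bins. For $k=1,4,16,\dots,K$, the \emph{class} $k$ consists of the nodes with $k\le d_i<4k$. There are $L=1+\log_4K$ classes. The last one is nonempty, and its nodes are the \emph{hubs}. Let $n_k$ be the size of class $k$. Let $a_k$ and $c_k$ be the averages over this class of $d_i^{-1}\sum_{j\sim i}d_j$ and of $c(i)$, both set to zero if the class is empty. The list $(n_k,a_k,c_k)$ is the \emph{profile} of the map.

A \emph{target profile} is any such list of nonnegative numbers with integer $n_k$. A map realizes it \emph{within a factor} $\Delta$ if each entry of the map's profile lies between $1/\Delta$ and $\Delta$ times the target entry.

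It is convenient to work with the extensive quantities
\[
M_k=n_kk,\qquad S_k=n_kk\,a_k,\qquad T_k=n_kk^2c_k .
\]
Let $E_{xy}$ be the number of ordered pairs of adjacent nodes in classes $x,y$. Let $T_{xyz}$ be the number of ordered triples of mutually adjacent nodes in classes $x,y,z$. Comparing each degree with the label of its class gives
\begin{equation}
\begin{gathered}
M_x\le\sum_yE_{xy}\le4M_x,\qquad
\tfrac14S_x\le\sum_yyE_{xy}\le4S_x,\\
\tfrac34T_x\le\sum_{y,z}T_{xyz}\le16T_x .
\end{gathered}\label{eq:sums}
\end{equation}
For the last relation, note that the sum equals $\sum_i d_i(d_i-1)c(i)$, taken over class $x$. We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ if also $g\lesssim f$.

\section{Building blocks}

Our generators use two kinds of pieces. The first carries edges and no triangles. It is a bipartite form of the balanced realizations used for joint degree matrices \cite{agm,stanton}.

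\begin{lemma}\label{lem:bip}
Let a left and a right set of nodes be divided into groups. For each left group and each right group, of sizes $m$ and $m'$, prescribe an integer $0\le F\le mm'$. There is a simple bipartite graph with these numbers of edges between groups, in which the degrees within any group differ by at most one.
\end{lemma}

\begin{proof}
Take one pair of nonempty groups and let $\ell=\mathrm{lcm}(m,m')$. For $0\le j<F$, join the left node $j\bmod m$ to the right node $(j+\lfloor j/\ell\rfloor)\bmod m'$. The difference of the two labels modulo $\gcd(m,m')$ determines $\lfloor j/\ell\rfloor$, and the labels then determine $j\bmod\ell$. Hence the edges are distinct.

Each complete run of $\ell$ edges loads both groups evenly, and the final incomplete run goes round each group in cyclic order. Treat the pairs of groups in turn, shifting the labels so that in each group the incomplete run starts where the previous one stopped.
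\end{proof}

The second piece carries the triangles. Consider three sets of nodes, not necessarily disjoint. Suppose that set $i$ has at most $m_i$ nodes, each of degree at most $\kappa_i$, with $\kappa_1\le\kappa_2\le\kappa_3$. Suppose also that there are at most $e_i$ ordered adjacent pairs between the two sets other than $i$. The number of mutually adjacent triples with one node from each set is then at most
\begin{equation}
\begin{split}
U=\min\bigl\{&e_1\min(\kappa_2,m_1),\ e_2\min(\kappa_1,m_2),\ e_3\min(\kappa_1,m_3),\\
&e_1e_2,\ e_1e_3,\ e_2e_3,\ \sqrt{e_1e_2e_3}\,\bigr\}.
\end{split}\label{eq:U}
\end{equation}
The first three terms count the ways of completing an edge. The next three hold because two edges determine a triangle. The last is the Loomis--Whitney inequality \cite{lw}: the count is the trace of a product of three zero-one matrices, and so is at most the product of their Frobenius norms.

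If $t$ and all the data are at least one, then $t\le U$ is equivalent to the following conditions on the \emph{multiplicities} $\mu_i=\max(1,t/e_i)$:
\begin{equation}
\begin{gathered}
\mu_1\le\min(\kappa_2,m_1),\quad \mu_2\le\min(\kappa_1,m_2),\quad
\mu_3\le\min(\kappa_1,m_3),\\ \mu_1\mu_2\mu_3\le t .
\end{gathered}\label{eq:mu}
\end{equation}
We call the data \emph{consistent} if all are at least one and $e_i\le\min(m_j\kappa_j,m_l\kappa_l,m_jm_l)$ whenever $\{i,j,l\}=\{1,2,3\}$.

It is known in database theory that the largest size of a join under constraints of this type is attained, up to a constant, by product-like instances called normal relations \cite{suciu,lp}. The next lemma is an explicit version for triangles, with a direct proof.

\begin{lemma}\label{lem:mod}
For consistent data and $1\le t\le U$ there is a tripartite graph, which we call a module, with the following properties. It has between $2^{-15}t$ and $t$ triangles. Part $i$ has at most $\min(m_i,t)$ nodes, each with at most $\max(1,\kappa_i/4)$ neighbors in each other part. At most $e_i$ edges join the two parts other than $i$.
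\end{lemma}

\begin{proof}
Take $p$ disjoint complete bipartite graphs, each with $w_1$ nodes in part 1 and $w_2$ nodes in part 2. Join all their nodes to $w_3$ nodes in part 3, and take $g$ disjoint copies of the result. We first choose real parameters,
\begin{gather*}
w_3=\mu_3,\qquad w_1=\max\Bigl(\mu_1,\frac{t}{m_2w_3}\Bigr),\qquad
w_2=\max\Bigl(\mu_2,\frac{t}{m_1w_3}\Bigr),\\
p=\max\Bigl(1,\frac{t}{m_3w_1w_2}\Bigr),\qquad g=\frac{t}{pw_1w_2w_3},
\end{gather*}
so that the number of triangles, $gpw_1w_2w_3$, equals $t$.

The product $w_1w_2w_3$ equals one of $\mu_1\mu_2\mu_3$, $t\mu_1/m_1$, $t\mu_2/m_2$, and $t^2/(m_1m_2\mu_3)$. Each is at most $t$, by Eq.~(\ref{eq:mu}) and $\mu_3\ge t/e_3\ge t/(m_1m_2)$. Thus $g\ge1$ if $p=1$. If $p>1$, then $g=m_3/\mu_3\ge1$.

The parts have sizes $t/(w_2w_3)\le m_1$, $t/(w_1w_3)\le m_2$, and $t/(pw_1w_2)\le m_3$, all at most $t$. The edge counts are $t/w_i\le e_i$. The degrees are controlled by
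\begin{gather*}
w_3\le\kappa_1,\qquad w_2\le\max(\mu_2,e_3/m_1)\le\kappa_1,\qquad
w_1\le\max(\mu_1,e_3/m_2)\le\kappa_2,\\
pw_1\le\max(w_1,e_2/m_3)\le\kappa_3,\qquad pw_2\le\max(w_2,e_1/m_3)\le\kappa_3 .
\end{gather*}

Finally, replace each of the five parameters $u$ by $\max(1,\lfloor u/4\rfloor)$, which lies in $[u/8,u]$. No count increases, and the number of triangles falls by a factor of at most $8^5$. Each of $w_1,w_2,w_3,pw_1,pw_2$ either becomes one or is divided by at least four.
\end{proof}

\section{Realizable profiles}

A profile does not say how edges and triangles are shared among the classes. It turns out that no search over these allocations is needed, because it suffices to examine the largest one. Given a target profile and an integer tolerance $\lambda\ge1$, define the edge capacities
\[
\bar E_{xy}=\Bigl\lfloor\lambda\min\Bigl\{M_x,\,M_y,\,n_xn_y,\,\frac{S_x}{y},\,\frac{S_y}{x}\Bigr\}\Bigr\rfloor .
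\]
For $x\le y\le z$, let $U_{xyz}$ be the value of Eq.~(\ref{eq:U}) for
\begin{equation}
m=\lambda(n_x,n_y,n_z),\qquad \kappa=4(x,y,z),\qquad
e=(\bar E_{yz},\bar E_{xz},\bar E_{xy}). \label{eq:data}
\end{equation}
The triangle capacities are
\[
\bar T_{xyz}=\bigl\lfloor\min\{\lambda T_x,\lambda T_y,\lambda T_z,U_{xyz}\}\bigr\rfloor ,
\]
extended symmetrically to all orders of the indices. The profile \emph{passes the test with tolerance} $\lambda$ if, for every class $x$,
\begin{equation}
M_x\le\sum_y\bar E_{xy},\qquad S_x\le\sum_yy\bar E_{xy},\qquad
T_x\le\sum_{y,z}\bar T_{xyz}. \label{eq:test}
\end{equation}
The test takes $O(L^3)$ arithmetic operations.

\begin{theorem}\label{th:general}
(i) If some map realizes a target profile within an integer factor $\Delta$, then the profile passes the test with tolerance $64\Delta^4$.

(ii) If a profile passes the test with tolerance $\lambda$, then some map realizes it within a factor $C\lambda^2L^3$, where $C$ is a universal constant. This map can be built in time linear in its size.
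\end{theorem}

In particular, a sequence of profiles is realizable within polylogarithmic factors if and only if it passes the test with a polylogarithmic tolerance.

\begin{proof}
(i) Take $4\Delta^2$ disjoint copies of the map, and denote the counts of this union by $E^*$ and $T^*$. Let $\lambda=64\Delta^4$. The upper bounds in Eq.~(\ref{eq:sums}), together with the absence of multiple edges in each copy, give $E^*_{xy}\le\bar E_{xy}$. Class $x$ of the union has at most $\lambda n_x$ nodes, so Eqs.~(\ref{eq:sums}) and (\ref{eq:U}) give $T^*_{xyz}\le\bar T_{xyz}$. The extensive quantities of the union are at least four times those of the target. The lower bounds in Eq.~(\ref{eq:sums}) now give Eq.~(\ref{eq:test}).

(ii) Empty classes have zero capacities and can be ignored. Put $B=\lambda L^2$ and $b_x=\lfloor B\sum_y\bar E_{xy}/x\rfloor$. Since $M_x\le\sum_y\bar E_{xy}\le\lambda LM_x$, we have
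\begin{equation}
\lambda L^2n_x\le b_x\le\lambda^2L^3n_x, \label{eq:b}
\end{equation}
and hence $B\bar E_{xy}\le b_xb_y$. Lemma~\ref{lem:bip} provides a bipartite \emph{backbone} with $b_x$ nodes labeled $x$ on each side, and $B\bar E_{xy}$ edges between left label $x$ and right label $y$. The total degree of a group labeled $x$ lies between $b_xx$ and $b_xx+x-1$. Each of its nodes therefore has degree between $x$ and $2x-1$.

Take three disjoint copies of the backbone. For each $x\le y\le z$ with $\bar T_{xyz}\ge1$, the data (\ref{eq:data}) are consistent, and Lemma~\ref{lem:mod} provides a module with $t=\bar T_{xyz}$. Place its three parts on unused left nodes labeled $x$, $y$, and $z$ in the first, second, and third copy, respectively. A given label in a given copy serves at most $L^2$ modules, each needing at most $\lambda n_x$ nodes, so by Eq.~(\ref{eq:b}) there is room.

A node labeled $x$ gains at most $2x$ edges, and so belongs to class $x$. The neighbors of a right node are left nodes of a single copy, and no two of these are adjacent. Hence the only triangles are those of the modules. Denoting by primes the quantities of the new map, we have $T'_{xyz}\asymp\bar T_{xyz}$. The backbones contribute $6B\bar E_{xy}$ to $E'_{xy}$ and the modules at most $6L\bar E_{xy}$, so $E'_{xy}\asymp B\bar E_{xy}$. By Eq.~(\ref{eq:sums}),
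\[
n'_x=6b_x,\qquad
a'_x\asymp\frac{\sum_yy\bar E_{xy}}{\sum_y\bar E_{xy}},\qquad
c'_x\asymp\frac{\sum_{y,z}\bar T_{xyz}}{b_xx^2}.
\]
Now $\sum_yy\bar E_{xy}\in[S_x,\lambda LS_x]$ and $\sum_{y,z}\bar T_{xyz}\in[T_x,\lambda L^2T_x]$. Thus $a'_x$ is within a factor $O(\lambda L)$ of $a_x$, and $n'_x$ and $c'_x$ are within a factor $O(\lambda^2L^3)$ of their targets. Both lemmas list the edges explicitly, which gives the running time.
\end{proof}

\section{Scale-free properties}

For power laws the logarithmic losses can be removed. Fix $2<\gamma<3$, $\nu>2-\gamma$, and $0\le\alpha\le2$. A sequence of maps with $K\to\infty$ \emph{has exponents} $(\gamma,\nu,\alpha)$ if
\begin{equation}
n_k\asymp Nk^{1-\gamma},\qquad a_k\asymp Ak^{-\nu},\qquad c_k\asymp k^{-\alpha}.
\label{eq:laws}
\end{equation}
The first two laws are required for all classes. The third is required for $k\ge4$, which leaves out the class containing the leaves. The amplitude $A$ may depend on the map. From now on, implied constants may depend on the exponents and on the constants in the hypotheses, but not on $k$, $K$, or $N$.

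\begin{theorem}\label{th:sf}
(i) Every sequence of maps with exponents $(\gamma,\nu,\alpha)$ satisfies
\begin{equation}
\nu\le3-\gamma,\qquad\alpha\ge\gamma+\nu-2, \label{eq:region}
\end{equation}
and $K\lesssim N^{1/\omega}$, where $\omega=\max(2-\nu,\omega_c)$ and
\[
\omega_c=\begin{cases}
4\gamma+3\nu-2\alpha-6, & \alpha<3-\gamma,\\[3pt]
\gamma-3+\dfrac{(1-\alpha)(\gamma+\nu+1)}{3-\gamma-\nu}, & 3-\gamma\le\alpha<1,\\[8pt]
0, & \alpha\ge1 .
\end{cases}
\]

(ii) Conversely, assume Eq.~(\ref{eq:region}). There is a constant $C$ such that every degree sequence with even sum, $n_k\asymp Nk^{1-\gamma}$, and $C\le K\le(N/C)^{1/\omega}$ is exactly the degree sequence of a map obeying Eq.~(\ref{eq:laws}). If the average degree exceeds two by a fixed amount, on which $C$ may depend, the map can be chosen connected.
\end{theorem}

The term $2-\nu$ is a structural cut-off due to pair correlations, of the kind discussed in Refs.~\cite{cutoffs,weber}. The term $\omega_c$ is the constraint due to triangles. In the proofs we use the abbreviations
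\[
\beta=\gamma-2,\qquad s=\gamma+\nu-2>0,\qquad r=1-s,\qquad\varepsilon=1-\alpha,
\]
and $H=NK^{-1-\beta}$, which is the order of the number of hubs. Equation~(\ref{eq:region}) reads $r\ge0$ and $\varepsilon\le r$. The condition $N\ge K^\omega$ reads
\begin{equation}
H\ge K^r,\qquad
H\ge\begin{cases}K^{2+2\varepsilon-3r}&\text{if }\varepsilon>\beta,\\
K^{\varepsilon(3+s)/r-2}&\text{if }0<\varepsilon\le\beta.\end{cases}
\label{eq:H}
\end{equation}

\begin{proof}[Proof of (i)]
We prove Eq.~(\ref{eq:region}), and Eq.~(\ref{eq:H}) up to constant factors.

\emph{Edges.} As in Ref.~\cite{sb05}, a sum rule fixes the amplitude. On one hand $\sum_kS_k\asymp\sum_id_i^2\asymp NK^{1-\beta}$. On the other hand $S_k\asymp NAk^{-s}$ with $s>0$. Hence $A\asymp K^{1-\beta}$ and $S_k\asymp HK^2k^{-s}$. Since $1\le a_K\asymp K^r$, we have $r\ge0$.

The bound $E_{xy}\le4S_x/y$ and the second relation in Eq.~(\ref{eq:sums}) give, for any $q>0$,
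\begin{equation}
E_{xK}\lesssim HKx^{-s},\qquad
\sum_{x\ge q}E_{xK}\lesssim HKq^{-s},\qquad
\sum_{x,y\ge q}E_{xy}\lesssim HK^2q^{-1-s}. \label{eq:edges}
\end{equation}
If $r=0$, then $H\gtrsim K^r$ because there is at least one hub. If $r>0$, consider $\sum_xxE_{xK}\asymp HK^{1+r}$. The classes $x<\delta K$ contribute $O(\delta^rHK^{1+r})$, which is less than half of the sum for a small constant $\delta$. The remaining classes contribute $O(KH^2)$, because $E_{xK}\le n_xn_K$. Again $H\gtrsim K^r$.

\emph{Triangles at the hubs.} An edge from a hub to class $x$ lies in fewer than $4x$ triangles. Therefore
\[
HK^{1+\varepsilon}\asymp T_K\lesssim\sum_xxE_{xK}\lesssim HK\sum_xx^r\le HK^{1+r}L .
\]
This proves $\varepsilon\le r$, which is Eq.~(\ref{eq:sb}).

Now let $\varepsilon>0$, so that $r>0$, and split the triangles at a hub into two kinds. Those in which one of the other two corners is in a class below $q$ contribute $O(HKq^r)$ to $T_K$, by the count just made. For the rest we use the last term of Eq.~(\ref{eq:U}), with the edge counts (\ref{eq:edges}). We obtain
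\[
T_K\lesssim HKq^r+HKq^{-s}\bigl(HK^2q^{-1-s}\bigr)^{1/2}.
\]
The two terms are equal when $q^{3+s}=HK^2$. For this value $K^\varepsilon\lesssim q^r$, that is, $H\gtrsim K^{\varepsilon(3+s)/r-2}$.

\emph{The case $\varepsilon>\beta$.} A triangle is counted at all three of its corners. We have $T_x\lesssim Nx^{\varepsilon-\beta}$ for every class, including $x=1$ because $c_1\le1$. Hence
\begin{equation}
\sum_{x<q}T_x\lesssim(q/K)^{\varepsilon-\beta}\,T_K . \label{eq:low}
\end{equation}
Take $q=\delta K$ with $\delta$ a small constant. Triangles with a corner in a class below $q$ then account for at most half of $\sum_{x,y}T_{Kxy}$. For the others, all three edge counts are $O(HK^r)$ by Eq.~(\ref{eq:edges}). Equation~(\ref{eq:U}) gives $HK^{1+\varepsilon}\lesssim(HK^r)^{3/2}$, that is, $H\gtrsim K^{2+2\varepsilon-3r}$.
\end{proof}

The value $\alpha=3-\gamma$ is where hubs begin to dominate the triangle count, as observed in Ref.~\cite{motifs}. The proof shows what this implies for the cut-off. Below this value the smaller nodes have too few triangles to share with the hubs, and the hubs must close their triangles among nodes of comparable degree. When $\beta<r$, the two expressions for $\omega_c$ differ at $\alpha=3-\gamma$ by $(4-3r)(1-\beta/r)>0$.

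\section{A scale-free generator}

We now prove Theorem~\ref{th:sf}(ii). We build the correlations and the triangles on a small fraction of the nodes, and then complete the degrees without adding triangles.

\paragraph{Budgets.} Let $\eta>0$ be a small constant, fixed below, and put $N_0=\eta N$ and $H_0=\eta H$. Taking $C\ge1/\eta$ ensures that Eq.~(\ref{eq:H}) holds with $H_0$ in place of $H$. For real $1\le x\le y\le K$ define
\begin{gather*}
n(x)=N_0x^{-1-\beta},\qquad S(x)=N_0K^{1-\beta}x^{-s},\qquad t(x)=N_0x^{\varepsilon-\beta},\\
e(x,y)=\min\{N_0y^{-\beta},\,S(x)/y\}.
\end{gather*}
All four quantities are at least one, because $N_0\ge K^{1+\beta+r}$ and $\alpha\le2$. Moreover,
\begin{equation}
e(x,y)\le\min\{xn(x),\ yn(y),\ S(x)/y,\ S(y)/x,\ n(x)n(y)\}. \label{eq:cons}
\end{equation}
The first three bounds are immediate, and the fourth uses $s\le1$. The fifth follows from
\[
\frac{S(x)}{y\,n(x)n(y)}=\frac{K^{1-\beta}x^{r+\beta}y^\beta}{N_0}\le\frac{K^r}{H_0}\le1 .
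\]
Let $[x]$ be the smallest class that is at least $\max(4,x)$, so that $x\le[x]\le4x$.

\paragraph{Correlations.} For each class $x\ge4$, let $y=\max(x,Kx^{-s/(1-\beta)})$. Then $e(x,y)=S(x)/y$. Use Lemma~\ref{lem:bip} to place $\lceil e(x,y)/8\rceil$ edges between $\lfloor n(x)\rfloor$ nodes of class $x$ and $\lfloor n(y)\rfloor$ other nodes of class $[y]$. This is possible by Eq.~(\ref{eq:cons}) and the inequality $\lfloor u\rfloor\ge u/2$ for $u\ge1$. The same bounds show that the degrees in this block are at most $x/4$ and $[y]/4$, respectively. The block contributes an amount of order $S(x)$ to $S_x$.

\paragraph{Triangles.} Put $\theta=1$ if $\varepsilon>\beta$, $\theta=\varepsilon/r$ if $0<\varepsilon\le\beta$, and $\theta=0$ if $\varepsilon\le0$. For each class $z\ge4$, let $x=z^\theta$ and apply Lemma~\ref{lem:mod} with
\begin{gather*}
m=(n(x),n(x),n(z)),\qquad\kappa=(x,x,z),\\
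e_1=e_2=e(x,z),\qquad e_3=e(x,x),\qquad t=t(z).
\end{gather*}
These data are consistent by Eq.~(\ref{eq:cons}). Since $\mu_1=\mu_2$, Eq.~(\ref{eq:mu}) becomes
\begin{equation}
\mu_1\le\min(x,n(x)),\qquad\mu_3\le\min(x,n(z)),\qquad\mu_1^2\mu_3\le t(z). \label{eq:check}
\end{equation}
As functions of $\ln z$, the logarithms of the left sides are convex and those of the right sides are concave. It is therefore enough to check $z=1$ and $z=K$. At $z=1$ all multiplicities equal one. At $z=K$ we have $t=H_0K^{1+\varepsilon}$ and $e(x,K)=H_0Kx^{-s}$, and there are three cases.

If $\varepsilon>\beta$, then $x=K$ and $\mu_1=\mu_3=K^{1+\varepsilon-r}\le K$. This number is the geometric mean of the two lower bounds on $H_0$ in Eq.~(\ref{eq:H}), so it is at most $H_0=n(K)$. The last condition in Eq.~(\ref{eq:check}) is precisely $H_0\ge K^{2+2\varepsilon-3r}$.

If $0<\varepsilon\le\beta$, then $x^r=K^\varepsilon$, and
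\[
\mu_1=x,\qquad
\mu_3=\max\bigl\{1,\ x^r(x/K)^\beta,\ x^2/K\bigr\}\le\max\{x^r,x^2/K\}\le x .
\]
Equation~(\ref{eq:H}) gives $H_0\ge K^r$ and $H_0\ge x^{4-r}/K^2$. Their geometric mean gives $H_0\ge x^2/K$. It follows that $\mu_3\le H_0=n(K)$ and that $n(x)\ge H_0K/x\ge x=\mu_1$. Finally,
\[
\mu_1^2\mu_3\le\max\{x^{2+r},x^4/K\}\le H_0Kx^r=t .
\]

If $\varepsilon\le0$, then $x=1$ and $t\le e(1,K)\le e(1,1)$, so all multiplicities equal one.

Thus all the modules exist. We place their parts in classes $[x]$, $[x]$, and $z$.

\paragraph{The core.} All blocks and modules are placed on disjoint sets of nodes, whose union we call the \emph{core}. The scales $Kx^{-s/(1-\beta)}$ form a geometric progression of fixed ratio, and so do the scales $z^\theta$ if $\theta>0$. Each class $k$ therefore receives $O(1)$ parts, of $O(n(k))$ nodes each. The one exception is class 4 when $\theta=0$, which receives two parts of every module. These have at most $2\sum_zt(z)=O(N_0)$ nodes in all, since then $\varepsilon-\beta<0$.

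The core thus needs a fraction $O(\eta)$ of each class, and it fits when $\eta$ is small. A core node of class $k$ has used at most $k/2$ of its edges.

\paragraph{Completing the degrees.} Let $D\ge16$ be a constant power of four. Let $W$ consist of the core and of all nodes of degree at least $D$, and let $R$ be the set of remaining nodes. The prescribed degrees in $W$ sum to $O(\eta+D^{-\beta})N$. Fix $\eta$ and $D$ so that this sum is less than $\frac12\min(n_1,n_4)$.

Join each node of $W$ to one node of class 4 in $R$, and then to as many nodes of class 1 as its degree requires. Use each node of $R$ at most once. Call two nodes of $R$ \emph{siblings} if they have a common neighbor in $W$. A node has fewer than $4K$ siblings.

The residual degrees in $R$ have even sum. Consider the triangle-free graphs on $R$ that do not exceed these degrees and have no edge between siblings, and take one with the most edges. Suppose that a node $u$ is unsaturated. Any other unsaturated node is a sibling of $u$ or lies within distance two of it in this graph, since otherwise an edge could be added. So only $O(K)=o(N)$ nodes are unsaturated, and the graph has of order $N$ edges.

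By parity there is a second missing edge end, at a node $v$ that may equal $u$. Only $O(K)$ edges touch a node that is a sibling of $u$ or $v$, or lies within distance two of them. Choose any other edge $ww'$ and replace it by $uw$ and $vw'$. This creates no triangle, multiple edge, or edge between siblings, and it increases the number of edges. The contradiction shows that all degrees are met. The same step, applied repeatedly, builds the graph in polynomial time.

No triangle of the full map contains a node of $R$. Indeed, such a node has at most one neighbor in $W$, siblings are not adjacent, and $R$ spans no triangle.

\paragraph{The profile.} We must show that $S_k\asymp S(k)$ for all $k$, and that $T_k\asymp t(k)$ for $k\ge4$. For $k\ge4$ the lower bounds are supplied by the blocks and the modules. Each hub has at least $K/2-1$ neighbors in class 1, so also $S_1\gtrsim HK^2\asymp S(1)$.

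For $k<D$ the upper bounds follow from $S_k\le\sum_id_i^2$ and $c_k\le1$. Now let $k\ge D$. Each of the $O(1)$ blocks and modules meeting class $k$ contributes $O(S(k))$ to $S_k$, by Eq.~(\ref{eq:cons}). The other edges of this class lead to nodes of degree below 16. They contribute $O(Nk^{-\beta})$, which is $O(S(k))$ because $s\le1$. A module meeting class $k$ has $k=z$ or $k=[z^\theta]$, and it has at most $t(z)$ triangles. This is $O(t(k))$, because either $\theta=1$ or the function $t$ is nonincreasing. This proves Eq.~(\ref{eq:laws}).

\paragraph{Connectedness.} Suppose that the average degree exceeds two by a fixed amount. For $\eta$ small and $D$ large, at least $N$ edges lie inside $R$, so one of them, $uv$, lies on a cycle. Every component contains an edge inside $R$, since every node of $W$ has a neighbor of class 4 in $R$.

If the map is disconnected, take such an edge $u'v'$ in another component, and replace $uv$ and $u'v'$ by $uu'$ and $vv'$. This merges the two components. It preserves the degrees, the triangles, and the edges at $W$, and hence all the estimates above. Repeating the step completes the proof of Theorem~\ref{th:sf}. \qed

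\section{Hierarchy in the Internet}

The natural cut-off $K\asymp N^{1/(\gamma-1)}$ corresponds to $H\asymp1$. Equation~(\ref{eq:H}) then forces $r=0$, and hence $\varepsilon\le0$. Conversely, these values give $\omega=\gamma-1$.

\begin{corollary}
Maps with exponents $(\gamma,\nu,\alpha)$ and $K\asymp N^{1/(\gamma-1)}$ exist if and only if $\nu=3-\gamma$ and $\alpha\ge1$.
\end{corollary}

Table~\ref{tab:1} evaluates Theorem~\ref{th:sf} in some cases of interest. The AS exponents of Ref.~\cite{vpv} satisfy Eq.~(\ref{eq:sb}), since $0.75\ge0.65$. They nevertheless require $K\lesssim N^{1/2.55}$, which is below even the cut-off $N^{1/2}$ of uncorrelated networks. The binding constraint is the clustering. At the same $\gamma$ and $\nu$, the exponent $\omega$ decreases to $2.25$ as $\alpha$ increases to $0.9$, and it drops to $1.45$ at $\alpha=0.9$.

\begin{table}[h]
\centering
\begin{tabular}{lccccc}
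 & $\gamma$ & $\nu$ & $\alpha$ & $\omega$ & $1/\omega$\\ \hline
AS exponents of Ref.~\cite{vpv} & 2.1 & 0.55 & 0.75 & 2.55 & 0.39\\
AS exponents quoted in Ref.~\cite{sb05} & 2.1 & 0.50 & 0.75 & 2.40 & 0.42\\
Threshold $\alpha=3-\gamma$ & 2.1 & 0.55 & 0.90 & 1.45 & 0.69\\
Natural cut-off & 2.1 & 0.90 & 1.00 & 1.10 & 0.91\\ \hline
\end{tabular}
\caption{Values given by Theorem~\ref{th:sf}. The largest possible degree is of order $N^{1/\omega}$.}
\label{tab:1}
\end{table}

Even when the cut-off is small enough, the AS exponents have a further consequence. The average $c_K$ cannot describe a typical hub.

\begin{corollary}
In any sequence of maps with exponents satisfying $\alpha<\min\{3-\gamma,\,2(\gamma+\nu-2)\}$, a uniformly chosen hub $i$ has $c(i)/c_K\to0$ in probability.
\end{corollary}

\begin{proof}
Take $q=K^\rho$ with $\alpha/(2s)<\rho<1$. By Eq.~(\ref{eq:low}), the mean number of triangles at $i$ with a corner in a class below $q$ is $o(K^{2-\alpha})$. By Eq.~(\ref{eq:edges}), the mean number of neighbors of $i$ in the remaining classes is $O(Kq^{-s})=o(K^{1-\alpha/2})$. The number of triangles that $i$ forms with these neighbors is at most the square of their number. Markov's inequality, applied to both means, shows that $i$ lies in $o(K^{2-\alpha})$ triangles with probability tending to one.
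\end{proof}

For the AS values the hypothesis reads $0.75<\min(0.9,1.3)$, so the clustering of the hubs must be carried by a vanishing fraction of them. At the router level, flat spectra with nonvanishing clustering mean $\nu=\alpha=0$, which already violates Eq.~(\ref{eq:sb}). They can hold only with a bounded cut-off, in agreement with the truncated distribution reported in Ref.~\cite{vpv}.

These statements concern growing sequences of maps in which the power laws extend up to the largest degree. They do not contradict fits made on a map of about $10^4$ nodes, where the constant factors matter. They show that those fits cannot be extrapolated together with the natural cut-off. If the largest AS degree keeps its natural scaling, then at least one of the three laws must bend or change exponent, or the amplitude of the clustering must vanish.

\section{Conclusions}

We have characterized the combinations of degree distribution, degree correlations, and clustering that a simple graph can display. For general profiles, three explicit inequalities per degree class decide realizability up to polylogarithmic factors. For power laws, we have found the allowed exponents exactly and the cut-off up to a constant, with a generator that attains it on a prescribed degree sequence. This determines when a generator can reproduce the scale-free and hierarchical signatures of Ref.~\cite{vpv} simultaneously at large sizes.

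Our results concern averages over logarithmic bins, and we have not optimized the constants. The generators produce particular realizations and are not uniform samplers. It remains open whether general profiles admit an efficient test with constant-factor precision, and what a typical map with a given realizable profile looks like.

\end{document}
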